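# CRITICAL DETUNING RATE FOR AUTORESONANT ENERGY TRANSPORT IN AN OSCILLATOR CHAIN

Claude

*Autonomous unpublished manuscript*

We study a chain of linear oscillators attached to a Duffing actuator with linearly decreasing stiffness, under forcing of constant frequency. Earlier asymptotic work neglected the reaction of the chain on the actuator and predicted autoresonance with equipartition of energy. We retain the reaction and prove this prediction for the envelope equations, for every finite chain and on an infinite time interval. This includes motion from rest when the reaction is weak. We then show that a semi-infinite chain has a sharp critical detuning rate, which we find explicitly. Below it, an open set of motions is phase-locked, and the energy of the chain grows as the 3/2 power of time with an explicit self-similar profile. Above it, no motion locks to a constant phase.

## I. Introduction

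A nonlinear oscillator can draw a large amount of energy from a weak periodic force if one of its parameters drifts slowly. Its amplitude adjusts so that its frequency keeps matching that of the force. This regime, autoresonance (AR), originated in the theory of accelerators [1], and its mathematical theory is surveyed in [2].

For a single oscillator, stability of AR on an infinite time interval has been established by Lyapunov functions [3]. Capture thresholds have been found for the Duffing oscillator starting at rest [4] and for pairs of coupled oscillators [5]. Phase locking of two coupled oscillators under decaying perturbations was treated recently in [6].

Kovaleva [7], extending a two-oscillator study with Manevitch [8], considered AR as a means of feeding a linear chain. She concluded that when the actuator's stiffness decreases and the forcing frequency is constant, all oscillators reach the same growing energy, under the same conditions as for the isolated actuator. That analysis omits the reaction of the chain and the effect of fast fluctuations. The omission is not uniform in time, because the force exerted by the first linear oscillator eventually exceeds the external force. Later work on damped anharmonic chains [9] uses quasi-steady approximations and simulations of a few particles.

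This paper proves the conclusion of [7] with the reaction retained, and determines where it stops being valid. Every finite chain admits AR at any detuning rate $\beta$. A semi-infinite chain admits phase-locked AR for $\beta<\beta_c$ and not for $\beta>\beta_c$, where

$$\beta_c=\frac{8\mu f^2}{\pi\mu_0^2}.\tag{1.1}$$

Here $f$ is the forcing amplitude, $\mu$ is the coupling in the chain, and $\mu_0$ is the reaction coefficient. The truncation $\mu_0=0$ cannot detect this threshold.

Two tools are adapted from earlier work: a Lyapunov function made of a Hamiltonian and small corrections [2,3], and the reduction of a Schrödinger equation with a point nonlinearity to an Abel integral equation [10]. Section II constructs the Lyapunov function and proves capture from rest. Section III derives the threshold and the transport law. Section IV summarizes the results and their limits.

The threshold has a simple origin. The forcing frequency lies at an edge of the chain's pass band, where disturbances spread over about $\sqrt\tau$ sites in time $\tau$ (see [11] for linear lattices). Each excited site holds energy of order $\tau$, so the chain absorbs power of order $\sqrt\tau$. The greatest power the force can supply has the same order, and (1.1) is the balance of the two constants.

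## II. Autoresonance in chains of arbitrary length

We start from the envelope equations (2.8) of [7], with equal couplings inside the chain:

$$\begin{aligned}\dot\psi_0&=i(|\psi_0|^2-\zeta)\psi_0+i\mu_0(\psi_0-\psi_1)-if,\qquad \zeta=1+\beta\tau,\\ \dot\psi_k&=i\mu(2\psi_k-\psi_{k-1}-\psi_{k+1}),\qquad 1\le k\le n.\end{aligned}\tag{2.1}$$

All parameters are positive. For finite $n$ we set $\psi_{n+1}=\psi_n$, and for $n=\infty$ we take $\psi\in\ell^2$. The quantity $|\psi_k|^2$ measures the energy of the $k$-th oscillator. Solutions exist for all time, because

$$N=|\psi_0|^2+\frac{\mu_0}{\mu}\sum_{k\ge1}|\psi_k|^2\quad\text{satisfies}\quad \dot N=-2f\,\mathrm{Im}\,\psi_0.\tag{2.2}$$

Put $\alpha=0$ if $n<\infty$, and $\alpha=\arcsin\sqrt{\beta/\beta_c}$ if $n=\infty$ and $\beta<\beta_c$. We call a solution *autoresonant* if, for large $\tau$,

$$|\psi_0|^2-\zeta=O(\tau^{1/4}),\qquad \sum_k|\psi_k-\psi_{k+1}|^2=O(\tau^{1/2}),\qquad \Big|\frac{\psi_0}{\sqrt\zeta}-e^{-i\alpha}\Big|\le\frac14.\tag{2.3}$$

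Then $\psi_k-\psi_0=O(k^{1/2}\tau^{1/4})$, so $|\psi_k|^2/\zeta\to1$ for $k=o(\sqrt\tau)$. In particular, energy is equidistributed over a finite chain.

**Theorem 1.** *Let $n<\infty$, or let $n=\infty$ and $\beta<\beta_c$. Then a nonempty open set of initial states gives autoresonant solutions.*

**Theorem 2.** *Fix $n\le\infty$, $f$ and $\mu$. The solution starting at rest is autoresonant for all sufficiently small $\mu_0$ in each of the following cases.*

*(a) The isolated actuator ($\mu_0=0$) starting at rest is captured, in the sense that*
$$\liminf_{\tau\to\infty}\Big[\zeta^{-1/2}(|\psi_0|^2-\zeta)^2+|\zeta^{-1/2}\psi_0-1|^2\Big]=0.$$

*(b) $f>f_1=\sqrt{2/27}$ and $\beta$ is sufficiently small.*

The constant $f_1$ is the single-oscillator threshold of [4].

### Reference motion

Set

$$t=\tau+1/\beta,\qquad \rho=\sqrt\zeta=\sqrt{\beta t},\qquad \lambda=f(\cos\alpha-\sin\alpha),\qquad \Lambda=\lambda/\rho.$$

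We distinguish two cases.

- **Case I:** $\lambda>0$. This covers all finite chains, and $n=\infty$ with $\beta<\beta_c/2$. Constants depend only on $f,\mu,n$, a positive lower bound for $\lambda$, and upper bounds for $\beta$ and $\mu_0$.
- **Case II:** $\lambda\le0$, that is, $n=\infty$ and $\beta_c/2\le\beta<\beta_c$. Constants may depend on all parameters.

Let $R_0=\rho$, and let $(R_k)_{k\ge1}$ be the following solution of the linear equations in (2.1) with this boundary value.

For finite $n$, let $M$ be the positive definite matrix of the chain with $\psi_0=0$, and let $\mathbf 1=(1,\dots,1)$. Take

$$(R_1,\dots,R_n)=\rho\mathbf 1+\int_0^\infty e^{-i\mu Ms}\mathbf 1\,\dot\rho(t+s)\,ds.$$

Integration by parts shows that the integral is $O(\dot\rho)$ and its derivative is $O(|\ddot\rho|)$.

For $n=\infty$, take the solution vanishing at $t=0$. Its Laplace transform is $\frac12\sqrt{\pi\beta}\,s^{-3/2}z^k$, where $1-z=\frac{i}{2\mu}\sqrt s\,(\sqrt{s-4i\mu}-\sqrt s)$. Inversion gives

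$$R_0-R_1=\frac{i\sqrt\beta}{8\mu}\int_0^t\frac{1-e^{4i\mu s}}{s^{3/2}}\,ds\ \longrightarrow\ (1+i)\sqrt{\frac{\pi\beta}{8\mu}}=\frac{(1+i)f\sin\alpha}{\mu_0}.$$

For both finite and infinite $n$, therefore, the residual $h=fe^{i\alpha}-\lambda-\mu_0(R_0-R_1)-i\dot\rho$ satisfies

$$|h|+t|\dot h|\le C/\rho.\tag{2.4}$$

Also $\sum|R_k-R_{k+1}|^2=O(\rho)$, since its derivative is $2\dot\rho\,\mathrm{Re}(R_0-R_1)$.

Write $e^{i\alpha}\psi_k=R_k+v_k$ with $v_k=x_k+iy_k$, and define

$$p=\rho+v_0,\quad r=|p|,\quad u=v_0/\rho,\quad g_k=v_k-v_{k+1},\quad J=r^2-\rho^2-\Lambda,\quad F=\Lambda v_0+\mu_0g_0.$$

System (2.1) becomes, exactly,

$$\dot v_0=i(Jp+F-h),\qquad \dot v_k=i\mu(g_k-g_{k-1}).\tag{2.5}$$

Let $D=\sum_{k\ge0}|g_k|^2$ and $D_1=D-|g_0|^2$, and decompose $g_0=(g_\parallel+ig_\perp)p/r$. We measure the deviation by

$$E=|u|^2+\frac{J^2/2+\mu_0D}{f\rho},\qquad S=|u|^2+\frac{\mu_0(g_\parallel^2+D_1)}{f\rho}\le E.$$

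The quantity $S$ omits $J$ and $g_\perp$, which describe the fast oscillation of the actuator relative to its neighbor. We will not need that oscillation to decay. Finally, set

$$L=\frac{\mu_0\rho}{f},\qquad b=\frac{L}{(1+L)^2},\qquad \sigma^2=S+bE.$$

Note that $\int_0^\infty b\,dt/t=2$, whatever the value of $\mu_0$.

### The Lyapunov function

**Lemma 1.** *As long as $E$ is small and $\rho$ is large, there is a locally Lipschitz function $V(t)$ such that*

$$V=E-(1-\lambda/f)|u|^2+O(E^{3/2}+\rho^{-1}),\tag{2.6}$$

$$2t\dot V\le-S+c_\lambda|u|^2+C(\sqrt E\,\sigma^2+\rho^{-1/2}).\tag{2.7}$$

*Here $c_\lambda=1-\lambda/f$ in Case I and $c_\lambda=1-2\lambda/f$ in Case II.*

*Proof.* Throughout, $|J|\le C\sqrt{\rho E}$ and $r^2/\rho^2=1+O(\rho^{-3/2})$. We write $\mathcal R$ for any term that is $O(\rho\sqrt E\,\sigma^2+\sqrt\rho)$.

*Step 1: the Hamiltonian.* With weights $w_0=1$ and $w_k=\mu_0/\mu$ for $k\ge1$, system (2.5) reads $w_k\dot v_k=i\,\partial W/\partial\bar v_k$, where

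$$W=\tfrac12J^2+\Lambda|v_0|^2+\mu_0D-2\,\mathrm{Re}(\bar hv_0).$$

Hence $\dot W=\partial_tW$. We have $2t\,\partial_tJ=2\rho x_0+\Lambda$ and $2\rho x_0=J+\Lambda-|v_0|^2$. With (2.4), this gives

$$2t\dot W=J^2-J|v_0|^2-\Lambda|v_0|^2+O(1).\tag{2.8}$$

*Step 2: the term $J^2$.* Put

$$\Phi=\mathrm{Im}(\bar pF),\qquad m=\mu_0+\Lambda,\qquad G=mp-F=\lambda+\mu_0(\rho+v_1).$$

In both cases $m\rho$ is comparable to $1+L$, and $1+L\le C\rho$. From the definition of $E$ and (2.5),

$$|F|+|\dot G|\le C\sqrt{1+L},\qquad |G|\le C(1+L).$$

Since $\Phi=-\mathrm{Im}(\bar pG)$, it follows that

$$\dot J=-2\Phi+O(1),\qquad \dot\Phi=J\,\mathrm{Re}(\bar pG)+O(\rho\sqrt{1+L}).\tag{2.9}$$

Thus $A=J\Phi/(m\rho^2)$ is $O(\sqrt\rho)$, and

$$\dot A=\frac{J^2\,\mathrm{Re}(\bar pG)-2\Phi^2}{m\rho^2}+O(\sqrt\rho).$$

Now $\mathrm{Re}(\bar pG)=mr^2-\frac12\Lambda(J+\Lambda+|v_0|^2)-\mu_0rg_\parallel$. Therefore

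$$\frac{\mathrm{Re}(\bar pG)}{m\rho^2}=1+O\big(\rho^{-3/2}+|u|^2+\sqrt{bS}\big),$$

and the error multiplied by $J^2$ is of type $\mathcal R$.

Next, $|\Phi|/r\le|\Lambda v_0|+\mu_0|g_\perp|$. Writing $\Lambda_+=\max(\Lambda,0)$, we obtain

$$\frac{\Phi^2}{m\rho^2}\le\Lambda_+|v_0|^2+\mu_0g_\perp^2+O(\sqrt\rho).$$

In Case I this is the Cauchy–Schwarz inequality. In Case II it follows from $\Lambda v_0=O(1)$, $g_\perp=O(\sqrt\rho)$ and $\mu_0/m=1+O(1/\rho)$. Consequently

$$J^2-\tfrac12\dot A\le\tfrac12J^2+\Lambda_+|v_0|^2+\mu_0g_\perp^2+\mathcal R.\tag{2.10}$$

*Step 3: the term $J|v_0|^2$.* Let $\chi_k=\max(1-k/L,0)$, so that $\sum(\chi_k-\chi_{k+1})^2\le1/L$. We have

$$|v_k|\le C\rho\sigma\quad\text{for }k=0,\text{ and for }k\le L+1\text{ if }L\ge1.\tag{2.11}$$

Indeed, in the latter range $|v_k|\le|v_0|+|g_0|+\sqrt{LD_1}$, where $LD_1\le\rho^2S$ and $|g_0|^2\le\rho^2E/L\le4\rho^2bE$. We may therefore define

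$$B=\rho^2\sum_kw_k\chi_k\,\Theta(y_k/\rho),\qquad \Theta(Y)=2(\arcsin Y-Y).$$

The nonzero terms have total weight $\sum w_k\le1+\mu_0L/\mu\le C\rho$, and $\Theta(Y)=O(|Y|^3)$. Hence

$$|B|+t|\partial_tB|\le C\rho^3\sigma^3,$$

so $\partial_tB$ and $B/t$ are of type $\mathcal R$. With $a_k=\chi_k\Theta'(y_k/\rho)$, summation by parts gives

$$\dot B=\rho a_0\big[J(\rho+x_0)+\Lambda x_0-\mathrm{Re}\,h\big]+\mu_0\rho\sum_{k\ge0}(a_k-a_{k+1})\,\mathrm{Re}\,g_k+\partial_tB.$$

For the first term, put $X=1+x_0/\rho$, $Y=y_0/\rho$ and $\nu=(J+\Lambda)/\rho^2$. Then $X=\sqrt{1-Y^2}+O(|\nu|)$. Both $X\Theta'(Y)$ and $|u|^2$ equal

$$2\big(1-\sqrt{1-Y^2}\big)+O(|\nu|Y^2+\nu^2).$$

So the first term is $J|v_0|^2+\mathcal R$.

For the sum, (2.11) gives

$$|a_k-a_{k+1}|\le C\sigma^2|\chi_k-\chi_{k+1}|+C\sigma|g_k|/\rho.$$

The first part contributes at most $C\mu_0\rho\sigma^2\sqrt{D/L}\le C\rho\sigma^2\sqrt E$. Since $|\mathrm{Re}\,g_0|\le|g_\parallel|+C|u||g_0|$, we have $\mu_0\sum(\mathrm{Re}\,g_k)^2\le C\rho S$. The second part thus contributes at most $C\rho\sigma\sqrt{ES}$. Hence

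$$\dot B=J|v_0|^2+\mathcal R.\tag{2.12}$$

*Step 4: combination.* Define

$$V=\frac{1}{f\rho}\Big(W+\frac{B-A/2}{2t}\Big).$$

The bounds on $A$, $B$ and $h$ give (2.6). By (2.8), (2.10) and (2.12),

$$\begin{aligned}2tf\rho\,\dot V&=2t\dot W-W+\dot B-\tfrac12\dot A+\mathcal R\\&\le(\Lambda_+-2\Lambda)|v_0|^2-\mu_0(g_\parallel^2+D_1)+\mathcal R,\end{aligned}$$

which is (2.7). ∎

### Stability and capture from rest

**Proposition.** *In both cases there are $e_*,\rho_*>0$ with the following property. If $\rho(T)\ge\rho_*$ and $E(T)<e_*$, then $E\le1/16$ for all $t\ge T$, and*

$$\sup_{t\ge T}E+\int_T^\infty S\,\frac{dt}{t}\le C\delta,\qquad \delta=E(T)+\rho(T)^{-1/2}.\tag{2.13}$$

*Proof in Case I.* Suppose $E\le\varepsilon^2$ on $[T,T_1]$, with $\varepsilon\le1/4$ small. Let

$$\Sigma=\max_{[T,T_1]}E+\int_T^{T_1}S\,\frac{dt}t.$$

Integrate (2.7) and use (2.6) and $\int b\,dt/t\le2$. In both cases, for $t\in[T,T_1]$,

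$$E(t)-\Big(1-\frac\lambda f\Big)|u(t)|^2+\frac12\int_T^t(S-c_\lambda|u|^2)\frac{ds}s\le C\delta+C\varepsilon\Sigma.\tag{2.14}$$

In Case I the left side is at least $(\lambda/f)\big(E(t)+\frac12\int_T^tS\,ds/s\big)$. Fixing $\varepsilon$ small enough gives $\Sigma\le C\delta$. Choose $e_*$ and $\rho_*$ so that $C\delta<\varepsilon^2$. Then $E$ never reaches $\varepsilon^2$, and (2.13) follows. ∎

Case II is proved in Sec. III.

*Proof of Theorem 1.* The condition $E(T)<e_*$ defines an open set of states at time $T$. For large $T$ it contains $v=0$. The flow carries this set back to an open set at $\tau=0$. The bound on $E$, together with $\sum|R_k-R_{k+1}|^2=O(\rho)$, gives (2.3). ∎

*Proof of Theorem 2.* As $\mu_0\to0$, we have $\alpha\to0$ and $\lambda\to f$. So Case I applies, with $e_*$ and $\rho_*$ independent of $\mu_0$ and of bounded $\beta$.

For motion from rest, (2.2) gives $|\psi_0|\le f\tau$. Hence on any fixed time interval the chain is bounded in $\ell^2$ uniformly in $\mu_0$. It follows that $\psi_0$ converges to the solution $\psi$ of the isolated actuator, and $E(T)\to E_0(T)$, where

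$$E_0=|\psi/\rho-1|^2+\frac{(|\psi|^2-\zeta-f/\rho)^2}{2f\rho}.$$

It suffices to find one time with $\rho\ge\rho_*$ and $E_0<e_*$. This proves (a).

For (b), the isolated equation with frozen $\zeta$ conserves

$$H=\zeta I-I^2/2+2f\,\mathrm{Re}\,\psi,\qquad I=|\psi|^2.$$

Its equilibria are the maximum of $H$ and at most two points on the negative real axis. Consider the family of frozen orbits of constant enclosed area that passes through $\psi=0$ at $\zeta=1$. Along it $dH/d\zeta=\langle I\rangle>0$, where the brackets denote the average over a period.

The adiabatic theorem [12] states that the true motion stays within $O(\beta)$ of this family on any fixed range of $\zeta$ in which the family meets no equilibrium. We check that it never meets one.

Let $H_b$ be the maximum of $H$ on the half-axis $\psi\le0$. For $\zeta<\zeta_1=(f/f_1)^{2/3}$, we have $H<0$ on the open half-axis. Since $\zeta_1>1$ and the family starts at $H=0$, it reaches $\zeta_1$ with $H>0=H_b$.

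For $\zeta\ge\zeta_1$, the value $H_b\ge0$ is attained at an equilibrium with $I=I_b$, and $dH_b/d\zeta=I_b$. The frozen phase obeys

$$\frac{d}{dt}\arg\psi=\frac{3I}4-\frac\zeta2-\frac H{2I}.$$

While $H>H_b$, the orbit avoids the half-axis, so this expression has zero mean. Jensen's inequality gives

$$3\langle I\rangle^2-2\zeta\langle I\rangle\ge2H>2H_b=3I_b^2-2\zeta I_b\ge0.$$

Thus $\langle I\rangle>I_b$, and $H-H_b$ increases. No equilibrium is met.

Finally, $f\rho E_0+H$ does not depend on $\psi$, so the frozen orbits are level curves of $E_0$. For large $\rho$, the set $\{E_0\le e\}$ contains the region

$$|I-\zeta-f/\rho|\le\sqrt{f\rho e},\qquad |\arg\psi|\le\sqrt e/2,$$

whose area $e\sqrt{f\rho}$ tends to infinity. Hence $E_0\to0$ along the family. Fix a value $\zeta\ge\rho_*^2$ at which $E_0<e_*/2$, and then take $\beta$ small. ∎

## III. Critical rate and energy transport in the semi-infinite chain

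In this section $n=\infty$. To describe the spatial distribution, put $d=\sqrt{\mu t}$. Let $\Psi_t(\xi)=\psi_k/\rho$ for $|\xi d-k|<1/2$, $k\ge1$, and let $\Psi_t(\xi)=0$ for $\xi d<1/2$. Define

$$U(\xi)=e^{-w^2}-\sqrt\pi\,w\,\mathrm{erfc}\,w,\qquad w=e^{i\pi/4}\xi/2.$$

**Theorem 3.** *(a) If $\beta<\beta_c$, the solutions constructed in Theorems 1 and 2 satisfy*

$$\frac{\psi_0}{\sqrt\zeta}\to e^{-i\alpha},\qquad \sum_{k\ge1}|\psi_k|^2\sim\frac{\sqrt{2\pi\mu}}3\,\beta\,\tau^{3/2},\qquad \Psi_t\to e^{-i\alpha}U\ \text{ in }L^2(0,\infty).$$

*(b) If $\beta>\beta_c$, there is $\varepsilon>0$ such that every solution satisfies*

$$\limsup_{\tau\to\infty}\big|\psi_0/\sqrt\zeta-e^{i\Delta}\big|>\varepsilon\quad\text{for every real constant }\Delta.$$

### Stability up to the critical rate

In Case II the left side of (2.14) need not be positive, so we need a separate estimate of $u$. Put

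$$\theta=\frac{|\lambda|}{f\sin\alpha}=1-\cot\alpha.$$

We have $\theta<1$ throughout Case II, and $\theta\to1$ as $\beta\to\beta_c$.

**Lemma 2.** *In Case II, let $E$ be small on $[T,T_1]$ and let $T$ be large. For $0<\eta\le1$ and $t\in[T,T_1]$,*

$$\begin{aligned}|u(t)|\le{}&\frac\theta2\int_{T/t}^1\frac{|u(st)|}{\sqrt{1-s}}\,ds+C\eta^{1/4}\sqrt{S(t)}\\&+C_\eta\Big[S(t)+\int_{T/t}^1S(st)\,ds+(T/t)^{1/4}\sqrt{E(T)}+\rho^{-1/2}\Big],\end{aligned}\tag{3.1}$$

*where $C$ does not depend on $\eta$.*

*Proof.* Here $L$ is comparable to $\rho$, $|g_0|\le C\sqrt\rho$, and $\sigma^2\le S+C/\rho$.

View $\mathbf v=(v_k)_{k\ge1}$ as a chain with a free end, driven at its first site by $-i\mu g_0$. Its propagator $P(t)$ has eigenfunctions $\cos((k-\frac12)q)$ and frequencies $\omega(q)=4\mu\sin^2(q/2)$, where $0<q<\pi$. In terms of the Bessel functions $\mathcal J_0$ and $\mathcal J_1$,

$$P_{11}(t)=e^{2i\mu t}\big[\mathcal J_0(2\mu t)-i\mathcal J_1(2\mu t)\big]=\frac{e^{i\pi/4}}{\sqrt{\pi\mu t}}+O(t^{-3/2}).$$

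The Cauchy–Schwarz inequality in the variable $q$ gives

$$|(P(t)\mathbf v)_1-v_1|\le C\sqrt{D_1}\Big(\int_0^\pi\frac{\min(1,q^4t^2)}{q^2}\,dq\Big)^{1/2}\le Ct^{1/4}\sqrt{D_1}.$$

Apply $P(\eta t)$ to Duhamel's formula on $[T,t]$. This moves the singularity of the kernel to $t_\eta=(1+\eta)t$ and yields

$$e^{i\pi/4}v_1(t)=\sqrt{\frac\mu\pi}\int_T^t\frac{g_0(s)\,ds}{\sqrt{t_\eta-s}}+\rho\,O\Big(\eta^{1/4}\sqrt{S(t)}+(T/t)^{1/4}\sqrt{E(T)}\Big)+O_\eta(1).\tag{3.2}$$

Take imaginary parts. The left side becomes $(x_1+y_1)/\sqrt2$. Since $2x_0/\rho=\nu-|u|^2$,

$$|u|\le|x_1+y_1|/\rho+C(S+\rho^{-1/2}).$$

On the right only $\mathrm{Im}\,g_0$ remains. With $j_k=\mathrm{Im}(\bar v_kg_k)$, the definition of $\Phi$ gives

$$\mu_0\,\mathrm{Im}\,g_0=-\lambda\,\mathrm{Im}\,u+(\Phi-\mu_0j_0)/\rho.\tag{3.3}$$

The first term produces the first integral in (3.1), because $\sqrt{2\mu/(\pi\beta)}/\mu_0=1/(2f\sin\alpha)$.

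For the second term, use $\frac d{dt}|v_k|^2=2\mu(j_{k-1}-j_k)$ and set $Q=\sum_{k\ge1}\chi_{k-1}|v_k|^2$. Then

$$\dot Q=2\mu j_0-2\mu\sum_{k\ge1}(\chi_{k-1}-\chi_k)j_k+\sum_{k\ge1}\dot\chi_{k-1}|v_k|^2.$$

By (2.11), $Q=O(\rho^3\sigma^2)$ and both sums are $O(\rho\sigma^2)$. Together with (2.9), this gives

$$\Phi-\mu_0j_0=-\tfrac12\dot Z+O(\rho S+1),\qquad Z=J+\frac{\mu_0}\mu Q=O(\rho^3S+\rho^2).$$

The weight $\varphi(s)=\rho(s)^{-1}(t_\eta-s)^{-1/2}$ satisfies $\varphi+s|\varphi'|\le C_\eta/(\rho(s)\rho(t))$ on $[T,t]$. Integrating $\dot Z$ by parts, we bound the contribution of the second term of (3.3) to $|u(t)|$ by

$$C_\eta\Big[S(t)+\frac TtS(T)+\frac1t\int_T^tS\,ds+\frac1{\rho(t)}\Big].$$

This proves (3.1). ∎

*Proof of the Proposition in Case II.* On $[T,T_1]$ use the norm

$$\|\varphi\|=\max|\varphi|+\Big(\int|\varphi|^2\,\frac{dt}t\Big)^{1/2},$$

extending functions by zero. The dilations $\varphi(t)\mapsto\varphi(st)$, $0<s<1$, do not increase it. Also $\frac12\int_0^1(1-s)^{-1/2}ds=1$ and $S\le\varepsilon\sqrt S$. Minkowski's inequality applied to (3.1) therefore gives

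$$(1-\theta)\|u\|\le(C\eta^{1/4}+C_\eta\varepsilon)\sqrt\Sigma+C_\eta\sqrt\delta.$$

On the other hand, (2.14) gives

$$\Sigma\le C\delta+C\varepsilon\Sigma+C\|u\|^2.$$

Choose $\eta$ small, and then $\varepsilon$ small. We obtain $\Sigma\le C\delta$ and conclude as in Case I. ∎

### Convergence of the phase

Take a solution covered by the Proposition, in either case. For $T\le t'\le t\le2t'$, put $l=\lceil(1+t-t')^{1/2}\rceil$ and

$$v_*=\sum_k\phi_kv_k,\qquad \phi_k=l^{-2}\max(l-|k-l-1|,0).$$

Since $\sum\phi_k=1$ and $\phi_1=0$,

$$|v_*-v_0|\le\sqrt{2lD},\qquad |\dot v_*|\le\mu\,l^{-3/2}\sqrt{2D}.$$

With $D=O(\rho)$, it follows that

$$|u(t)-u(t')|\le C\Big(\frac{1+t-t'}t\Big)^{1/4}.$$

If $u$ did not tend to zero, $|u|$ would be bounded below on infinitely many disjoint intervals of fixed length in $\log t$. This contradicts (2.13). Hence $\psi_0/\sqrt\zeta\to e^{-i\alpha}$.

### Transport law and absence of locking above the threshold

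From now on $\|\cdot\|$ is the norm of $L^2(0,\infty)$, and a hat denotes the unitary sine transform.

The function $U$ satisfies $U-\xi U'=-2iU''$, with $U(0)=1$ and $U'(0)=-\frac12\sqrt\pi e^{i\pi/4}$. At infinity $U=O(\xi^{-2})$ and $U'=O(\xi^{-1})$. Multiplying the equation by $\bar U$ and integrating the real part gives

$$\tfrac32\|U\|^2=-2\,\mathrm{Im}\,U'(0),\qquad\text{so}\qquad\|U\|^2=\frac{\sqrt{2\pi}}3.$$

The function $\sqrt t\,U(x/\sqrt t)$ solves $\partial_t=-i\partial_x^2$ with boundary value $\sqrt t$ and zero initial value. Therefore

$$\hat U(\kappa)=-i\sqrt{2/\pi}\;\kappa\int_0^1e^{i\kappa^2(1-s)}\sqrt s\,ds.$$

For any solution of (2.1), the series $\gamma(q,t)=\sqrt{2/\pi}\sum_{k\ge1}\psi_k\sin kq$ obeys

$$\dot\gamma=i\omega(q)\gamma-i\mu\sqrt{2/\pi}\,\psi_0\sin q.$$

Direct integration of the step function gives

$$\hat\Psi_t(\kappa)=\frac{\sin(\kappa/2d)}{\kappa/2d}\,\frac{\gamma(\kappa/d,t)}{\rho d}.$$

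Suppose now that $\limsup|\psi_0/\rho-e^{i\Delta}|\le\varepsilon$, with $\varepsilon\ge0$. Solve the equation for $\gamma$ by Duhamel's formula. The initial state contributes $o(1)$ to $\hat\Psi_t$ in $L^2$, and $t\,\omega(\kappa/d)\to\kappa^2$ locally uniformly. Comparison with $\hat U$ gives, for every $K>0$,

$$\limsup_{t\to\infty}\|\hat\Psi_t-e^{i\Delta}\hat U\|_{L^2(0,K)}\le\varepsilon K^{3/2}.\tag{3.4}$$

On the other hand, (2.2) gives

$$\|\Psi_t\|^2=\frac{\mu}{\mu_0\rho^2d}\int_{1/\beta}^t(-2f\,\mathrm{Im}\,\psi_0)\,ds+o(1).\tag{3.5}$$

By (1.1),

$$\frac{\mu}{\mu_0\rho^2d}\int_0^t2f\rho\,ds=\frac{4f\sqrt\mu}{3\mu_0\sqrt\beta}=\sqrt{\frac{\beta_c}\beta}\,\|U\|^2.\tag{3.6}$$

*Proof of Theorem 3(b).* Relations (3.4)–(3.6) imply

$$\|\hat U\|_{L^2(0,K)}-\varepsilon K^{3/2}\le(1+\varepsilon)^{1/2}(\beta_c/\beta)^{1/4}\|U\|.$$

If $\beta>\beta_c$, this fails once $K$ is large and $\varepsilon$ is small. Both choices depend only on $\beta/\beta_c$. ∎

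*Proof of Theorem 3(a).* We have shown that the supposition holds with $\varepsilon=0$ and $\Delta=-\alpha$. Then (3.5) and (3.6) give

$$\|\Psi_t\|^2\to\sin\alpha\,\sqrt{\beta_c/\beta}\,\|U\|^2=\|U\|^2.$$

Together with (3.4), this proves strong convergence of $\Psi_t$. The energy law follows from $\sum_{k\ge1}|\psi_k|^2=\rho^2d\,\|\Psi_t\|^2$. ∎

As an illustration, the light-attachment parameters of [7], namely $f=0.34$, $\mu_0=0.015$ and $\mu=0.1$, give $\beta_c\approx131$. This is far above the rate $0.05$ used there. For equal masses, $\mu_0=\mu$ and $\beta_c=8f^2/(\pi\mu)$, which is about $0.29$ at the same forcing and $\mu=1$. The threshold thus matters for weak forcing, strong coupling or heavy chains.

## IV. Conclusions

We have proved that AR with equipartition persists for all time in every finite chain when the reaction on the actuator is retained. Capture from rest holds for weak reaction, whether the chain is finite or semi-infinite.

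For the semi-infinite chain, phase locking has the sharp threshold $\beta_c=8\mu f^2/(\pi\mu_0^2)$. Below it, the actuator lags the force by $\arcsin\sqrt{\beta/\beta_c}$. The chain's energy grows as $\frac13\sqrt{2\pi\mu}\,\beta\tau^{3/2}$, independently of $f$ and $\mu_0$. Equipartition holds at distances $o(\sqrt\tau)$ and gives way to the profile $U$ at distances of order $\sqrt{\mu\tau}$.

These theorems concern the envelope equations (2.1); we do not claim that those equations approximate the mechanical system for unbounded times. The threshold is sharp for the existence of phase-locked motions, while capture from rest is proved only for small $\mu_0$, with a bound that may depend on $n$. Capture from rest near $\beta_c$ and the borderline case $\beta=\beta_c$ remain open. Forcing with a swept frequency, also considered in [7], is not treated here.
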